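\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,hyperref,stmaryrd}
\numberwithin{equation}{subsection}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[equation]{Hypothesis}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\be}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\frako}{\mathfrak{o}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

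\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\IR}{IR}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of the relative $p$-adic local monodromy theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kedlaya's theorem that a family of solvable connections on a $p$-adic annulus has a quasiconstant model over some affinoid subspace through any given point of the base. The passage from one fiber to its neighbors rests on Newton's method and one estimate for a Taylor series. The subspace is open when the point has height $1$. An example built from the Airy equation shows that it cannot always be chosen open at a point of height $2$, even when the base is a disc.
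\end{abstract}

\maketitle

Fix a complete nonarchimedean field $K$ of characteristic $0$ and residue characteristic $p>0$, and consider a connection on an annulus $\epsilon<|t|<1$ over $K$ which is solvable at the outer boundary. By the \emph{$p$-adic local monodromy theorem}, it becomes regular on a finite \'etale cover lifted from characteristic $p$. This was proved first in the presence of a Frobenius structure \cite{andre, ked-locmono, mebkhout} and later in general \cite{ked-connections, ked-book}. The connection thereby acquires a representation of wild inertia; a connection with finite monodromy and the same representation is called a \emph{quasiconstant model}. Kedlaya's \emph{relative monodromy theorem} \cite[Theorem~2.5.5]{ked-families} says that for a family of solvable connections over an adic space $X$, the models can be chosen in a family over some affinoid subspace $U$ containing a prescribed point $x_0$.

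Our aim is to give a simpler proof of this result (Theorem~\ref{T:main}), with no further hypotheses on $K$, $X$, or the connection. Like \cite{ked-families}, we start from two published theorems about a single annulus: the local monodromy theorem and the convexity of the generic radius of convergence. To pass to families, \cite{ked-families} proves local freeness of bundles on relative annuli, continuity of all subsidiary radii (using Frobenius pushforwards and special bases), and semicontinuity of slopes, and it extends covers along a tower of unramified, Kummer, and Artin--Schreier steps. Its definition of wild monodromy uses the slope decomposition and Matsuda's comparison of slopes with ramification breaks. We need none of these. We write the cover as $t=\Phi(u)$ for a polynomial $\Phi$, and extend it by lifting the coefficients. We then bound one power of the differential operator at one radius. This bound persists near $x_0$, and it shows both that the nearby fibers become regular and that their wild monodromy is constant, because the character of wild monodromy is the sum of a Taylor series. We also construct the model itself, a step left implicit in \cite{ked-families}.

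The plan of extending a cover from one fiber and then using the discreteness of slopes is Kedlaya's. Semicontinuity arguments for the radius of convergence go back to Christol--Dwork \cite{christol-dwork}; see Baldassarri--Di Vizio \cite{bdv} for higher-dimensional spaces. The use of Taylor series to let automorphisms near the identity act on a connection is familiar from the theory of $p$-adic exponents \cite[Chapter~13]{ked-book}, and is developed systematically by Pulita \cite{pulita}.

The word ``subspace'' needs care. Our $U$ is open if $x_0$ has height $1$; in general it is the closure of an open neighborhood of the height-$1$ generization of $x_0$. The argument in \cite{ked-families} is meant to give an open $U$ at every point, but that assertion is false (Theorem~\ref{T:counterexample}), as is the extension lemma on which it rests (Proposition~\ref{P:no spread}). Remark~\ref{R:weak} describes a weaker variant which we do not settle. We do not revisit the applications in \cite{ked-families}. For the one to de Rham local systems, see the recent work of Diao--Moon--Yao \cite{dmy} and Du \cite{du}, where valuations of higher height receive a separate treatment.

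\section{Connections on a single annulus}

In this section, we state the two theorems that we quote, and describe wild monodromy in a form suited to families.

\subsection{Preliminaries}

\begin{defn}
Write $\frako_K$ and $\kappa_K$ for the valuation ring and residue field of $K$. Normalize $|p|=p^{-1}$ and put $\omega=p^{-1/(p-1)}$, so that $|j!|\geq\omega^j$ and $|j!|^{1/j}\to\omega$. For an interval $J$ with endpoints in $p^{\QQ}$, let $A_K[J]$ be the annulus $|t|\in J$. An open annulus such as $A_K(\epsilon,1)$ is the union of its closed subannuli.

A \emph{connection} is a vector bundle with a connection. A \emph{dual basis} of a vector bundle is a finite family of sections $\bv_i$ and linear forms $\lambda_i$ such that $\bv=\sum_i\lambda_i(\bv)\bv_i$ for every section $\bv$. Dual bases exist on any affinoid.
\end{defn}

\begin{defn}
Let $\calE$ be a connection on an annulus, and let $D$ be the action of $d/dt$. Let $F_\rho$ be the completion of $K(t)$ for the $\rho$-Gauss norm. Choose a norm on the fiber of $\calE$ over $F_\rho$, and define the \emph{intrinsic radius} $\IR(\calE,\rho)\in(0,1]$ in terms of operator norms by
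\[
\frac{\omega}{\rho\IR(\calE,\rho)}=\lim_{j\to\infty}|D^j|^{1/j}.
\]
Equivalently, $\IR(\calE,\rho)$ is the largest $c\leq1$ such that $\calE$ is trivial on the disc $|t-y|<c\rho$ for every $y$ of absolute value $\rho$ in every complete extension of $K$ \cite[Chapter~9]{ked-book}. It is unchanged by extension of $K$.

A connection on $A_K(\epsilon,1)$ is \emph{solvable} if $\IR(\calE,\rho)\to1$ as $\rho\to1^-$, and \emph{regular} if $\IR(\calE,\rho)=1$ for all $\rho$ close to $1$.
\end{defn}

\begin{theorem}\label{T:convexity}
For $\calE$ of rank $n$, the function $h(r)=-\log\IR(\calE,\exp(-r))$ is continuous, convex, and piecewise affine, and its slopes lie in $\frac{1}{n!}\ZZ$.
\end{theorem}
\begin{proof}
This is the case $i=1$ of \cite[Theorem~11.3.2]{ked-book}.
\end{proof}

\begin{cor}\label{C:gap}
Let $\calE$ be a solvable connection of rank $n$ on $A_K(\epsilon,1)$.
\begin{enumerate}
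\item[(a)] The ratio $\log\IR(\calE,\rho)/\log\rho$ is a nonincreasing function of $\rho$.
\item[(b)] If $\IR(\calE,\rho_0)>\rho_0^{1/n!}$ for one $\rho_0$, then $\calE$ is regular, and $\IR(\calE,\rho)>\rho$ for all $\rho\in[\rho_0,1)$.
\end{enumerate}
\end{cor}
\begin{proof}
Since $h$ is convex and tends to $0$ at $0$, the ratio $h(r)/r$ is nondecreasing in $r$. This gives (a) and the last assertion of (b). If $\calE$ is not regular, then $h$ is everywhere positive, hence so are its slopes. They are then at least $1/n!$, so $h(r)\geq r/n!$ for all $r$.
\end{proof}

\subsection{Standard covers}

\begin{defn}
Let $\calR_K^{\inte}$ be the ring of Laurent series in $t$ over $\frako_K$ which converge on some $A_K(\epsilon,1)$. It is a henselian local ring with residue field $\kappa_K((t))$ \cite[Lemma~22.1.2]{ked-book}. A finite \'etale cover of $A_K(\epsilon,1)$ is \emph{eligible} if it comes from a finite \'etale $\calR_K^{\inte}$-algebra. Up to increasing $\epsilon$, such covers correspond to finite \'etale $\kappa_K((t))$-algebras. A connection is \emph{quasiconstant} if, after extending $K$ and increasing $\epsilon$, it becomes trivial on an eligible cover.
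\end{defn}

\begin{defn}\label{D:standard}
Let $\Phi\in u^e(1+u\frako_K[u])$, with $e\geq 1$, be a polynomial whose reduction $\overline\Phi$ has nonzero derivative. Let $d$ be the order of $\overline\Phi{}'$ at $u=0$. For $\delta$ close to $1$ we have $|\Phi|=|u|^e$ and $|\Phi'|=|u|^d$ on $A_K(\delta,1)$. The substitution $t=\Phi(u)$ makes $\frako_K\llbracket u\rrbracket$ a free $\frako_K\llbracket t\rrbracket$-module on $1,\dots,u^{e-1}$, so it defines a finite \'etale map
\[
f\colon A_K(\delta,1)\to A_K(\delta^e,1)
\]
of degree $e$. We call $f$ a \emph{standard cover}. It is the eligible cover attached to the extension $\kappa_K((u))/\kappa_K((t))$ with $t=\overline\Phi(u)$.
\end{defn}

\begin{lemma}\label{L:standard}
Standard covers have the following properties.
\begin{enumerate}
\item[(a)] If $\kappa_K$ is algebraically closed, every finite separable extension of $\kappa_K((t))$ comes from a standard cover.
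\item[(b)] If $\calE$ is solvable (resp.\ regular), then so is $f^*\calE$.
\item[(c)] If $f^*\calE$ is trivial, then $\calE$ is solvable.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), choose a uniformizer $u_1$ of the extension with $t=\psi(u_1)=u_1^e+\cdots$. Then $\psi'\neq0$ by separability. If $\overline\Phi$ is a long enough truncation of $\psi$, Hensel's lemma solves $\overline\Phi(u)=t$ with $u\equiv u_1\pmod{u_1^2}$.

Now let $|y|=\rho$. For $c\leq1$, the map $f$ carries the disc $|u-y|<c\rho$ into the disc $|t-\Phi(y)|<c\rho^e$. Hence $\IR(f^*\calE,\rho)\geq\IR(\calE,\rho^e)$, which gives (b). By Newton's method, $f$ has a section over the disc $|t-\Phi(y)|<\rho^{2d+e}$. In (c) we therefore have $\IR(\calE,\rho^e)\geq\rho^{2d}$.
\end{proof}

\begin{theorem}[Local monodromy theorem]\label{T:lmt}
Suppose that $K$ is algebraically closed, and let $\calE$ be a solvable connection on $A_K(\epsilon,1)$. For every sufficiently large finite separable extension of $\kappa_K((t))$, the pullback of $\calE$ to the associated eligible cover is regular.
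\end{theorem}
\begin{proof}
One such extension is provided by \cite[Theorem~22.1.4]{ked-book}. Larger ones work by Lemma~\ref{L:standard}.
\end{proof}

\subsection{Wild monodromy via Taylor series}\label{S:wild}

\begin{hypothesis}
Throughout \S\ref{S:wild}, let $f$ be a standard cover which is Galois with group $I$. Let $P$ be the wild inertia subgroup, that is, the unique Sylow $p$-subgroup of $I$. Its elements act trivially on $\kappa_K\llbracket u\rrbracket/(u^2)$, and we take $\delta$ so close to $1$ that
\begin{equation}\label{eq:wild}
|\sigma(u)-u|\leq|u|^2\quad\text{on }A_K(\delta,1)\qquad(\sigma\in P).
\end{equation}
Let $\calE$ be a connection of rank $n$ on $A_K(\delta^e,1)$. Put $\calM=f^*\calE$, and let $D$ be the action of $d/du$ on $\calM$.
\end{hypothesis}

\begin{defn}
For a point $y$ of $A_K(\delta,1)$ with values in a complete extension of $K$, let $B_y$ be the disc $|u-y|\leq|y|^2$. It is stable under $P$ by \eqref{eq:wild}. If $\IR(\calM,|y|)>|y|$, then $\calM$ is trivial on $B_y$, so its horizontal sections on $B_y$ form an $n$-dimensional representation $W_y$ of $P$.
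\end{defn}

\begin{lemma}\label{L:taylor}
Let $J\subset(\delta,1)$ be a closed interval on which $\IR(\calM,\rho)>\rho$. For each $\sigma\in P$, there is an $\calO$-linear endomorphism $\tau(\sigma)$ of $\calM$ over $A_K[J]$ whose restriction to each $B_y$ is the linear extension of $\sigma\colon W_y\to W_y$. For any dual basis $(\bv_i,\lambda_i)$ of $\calE$ over $f(A_K[J])$,
\begin{equation}\label{eq:trace}
\tr\tau(\sigma)=\sum_{j=0}^\infty(\sigma^{-1}(u)-u)^j\sum_i\frac{\lambda_i(D^j\bv_i)}{j!}.
\end{equation}
This function is constant, so the character of $W_y$ is the same for all $y$ with $|y|\in J$.
\end{lemma}
\begin{proof}
For a section $\bv$ of $\calE$, put $T(\bv)=\sum_j(\sigma^{-1}(u)-u)^jD^j\bv/j!$. By \eqref{eq:wild}, the series converges for the Gauss norms at the endpoints of $J$, hence on $A_K[J]$. On $B_y$, write $\bv=\sum_l c_l\be_l$ with $\be_l\in W_y$. Taylor's formula and the invariance of $\bv$ under $\sigma$ give
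\[
T(\bv)=\sum_l\sigma^{-1}(c_l)\be_l,\qquad \bv=\sum_l\sigma^{-1}(c_l)\sigma^{-1}(\be_l).
\]
Thus the linear extension of $\sigma\colon W_y\to W_y$ carries $\bv$ to $T(\bv)$, and we may take $\tau(\sigma)=\sum_i\lambda_i(\cdot)T(\bv_i)$. Its trace is \eqref{eq:trace}. Every value of the trace is a sum of $n$ roots of unity of order dividing $\#P$, and an analytic function on an annulus with finitely many values is constant.
\end{proof}

\begin{defn}
If $\calM$ is regular, the \emph{wild monodromy representation} $W(\calE)$ is the isomorphism class of $W_y$ for $|y|$ close to $1$. As a representation of the wild inertia group of $\kappa_K((t))$, it is unchanged when $f$ is enlarged, since horizontal sections pull back to horizontal sections. It is also compatible with extension of $K$. By Theorem~\ref{T:lmt} it is therefore defined for every solvable connection. A \emph{quasiconstant model} of $\calE$ is a quasiconstant connection $\calF$ with $W(\calF)\cong W(\calE)$.
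\end{defn}

The next lemma lets us find a model over the original base, rather than over a cover of it. By a \emph{$G$-space} over a field on which $G$ acts, we mean a finite-dimensional vector space with a semilinear action of $G$. For $G$ finite, these are semisimple in characteristic $0$.

\begin{lemma}\label{L:extend}
Let $K/K_0$ be a finite Galois extension of complete fields such that $A_K(\delta,1)\to A_{K_0}(\delta^e,1)$ is Galois, with group $G$. Suppose that $\calE$ is defined over $K_0$ and that $\calM$ is regular. Then $W(\calE)$ is the restriction to $P$ of a $G$-space over $K$.
\end{lemma}
\begin{proof}
Choose $\rho$ close to $1$, and put $S=\calO(A_K[\rho,\rho])$ and $F=\Frac S$. Since $G$ permutes the discs $B_y$ and preserves horizontality, we have $g\tau(\sigma)g^{-1}=\tau(g\sigma g^{-1})$. The generic fiber $\calM_F$ is thus a $(P\rtimes G)$-space over $F$, with the first factor acting through $\tau$. For any $G$-space $V$ over $K$, we make $V_F=F\otimes_KV$ a $(P\rtimes G)$-space by letting $G$ act diagonally and the first factor act on $V$ alone. It suffices to show that every simple $(P\rtimes G)$-space $M$ has the form $V_F$.

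For some simple $V$ we have $\Hom_{F[P]}(V_F,M)\neq0$, as the regular $G$-space is free over $K[P]$. By Galois descent, this space has a nonzero $G$-invariant element. So we need only show that $V_F$ is simple when $V$ is. After clearing denominators in its endomorphism ring, this follows once we know that $(S\otimes_K\End_P(V))^G$ has no zero divisors.

Write $e=m\cdot\#P$ and put $z=u^{\#P}(\Phi/u^e)^{1/m}$, so that $z^m=t$. Each element of $G$ multiplies $z$ by an $m$-th root of unity, and $P$ fixes $z$. By comparing degrees, $S^P$ is the ring of convergent Laurent series in $z$. An element of our ring is thus a series $\sum_i\phi_iz^i$ with $\phi_i$ in
\[
\Delta_i=\{\phi\in\End_P(V)\colon \phi z^i\text{ is $G$-invariant}\}.
\]
Nonzero elements of $\Delta_i$ are invertible, because their kernels are $G$-stable. The function $\|\phi\|=|\det\phi|^{1/\dim V}$ is multiplicative. For $\phi\in\Delta_0$ the ring $K_0[\phi]$ is a field, so all eigenvalues of $\phi$ have absolute value $\|\phi\|$, and $\|1+\phi\|\leq\max\{1,\|\phi\|\}$. Writing $\phi+\psi=\phi(1+\phi^{-1}\psi)$, we see that $\|\cdot\|$ is an ultrametric norm on each $\Delta_i$. The usual proof of Gauss's lemma now shows that the norm $\max_i\|\phi_i\||z|^i$ is multiplicative, so there are no zero divisors.
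\end{proof}

\begin{remark}
Our $W(\calE)$ agrees with that of \cite[Definition~1.6.9]{ked-families}. Indeed, $W$ is exact, respects tensor products, and is trivial on regular connections; for a quasiconstant connection, it is the action on global horizontal sections. In \emph{loc.\ cit.}, an irreducible $\calE$ is a quotient of the tensor product of a regular connection with an irreducible quasiconstant $\calQ$, and is assigned the multiple of $W(\calQ)$ of the correct dimension. Every constituent of our $W(\calE)$ then occurs in $W(\calQ)$. Take a cover as in Lemma~\ref{L:extend} which trivializes $\calQ$ (Proposition~\ref{P:cover}, with $X$ a point). The constituents of $W(\calQ)$ form one $G$-orbit by Clifford's theorem, and they occur equally often in $W(\calE)$ by Lemma~\ref{L:extend}. So $W(\calE)$ is that multiple.
\end{remark}

\section{Families of connections}

In this section, we prove the relative monodromy theorem. As in \cite{ked-families}, adic spaces over $K$ are locally spectra of strongly sheafy Huber pairs, with no finiteness condition. A connection on $X\times_KA_K[J]$ is always $\calO_X$-linear. Its fiber at $x\in X$ is a connection over the completed residue field $\calH(x)$, and depends only on the height-$1$ generization of $x$.

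\subsection{A uniform estimate}

\begin{defn}
For $X$ affinoid and $s=\sum_is_iu^i$ a function on $X\times_KA_K[\rho,\rho]$, put $|s|_{x,\rho}=\max_i|s_i(x)|\rho^i$, using the real absolute value on $\calH(x)$. This is a uniform limit of continuous functions of $x$, hence is continuous.
\end{defn}

\begin{lemma}\label{L:estimate}
Let $X$ be affinoid, and let $\calM$ be a connection on $X\times_KA_K[\rho,\rho]$ with dual basis $(\bv_i,\lambda_i)$. Suppose that $\IR(\calM_{x_0},\rho)=1$, and let $c\in(0,1)$. Then there is a constant $C$ such that for all $x$ in some neighborhood of $x_0$,
\[
\IR(\calM_x,\rho)\geq c,\qquad \left|\frac{\lambda_i(D^j\bv_i)}{j!}\right|_{x,\rho}\leq C(c\rho)^{-j}\quad\text{for all }i,j.
\]
\end{lemma}
\begin{proof}
Give the fiber of $\calM_x$ at the Gauss point the norm $|\bv|_x=\max_i|\lambda_i(\bv)|_{x,\rho}$. The functions
\[
a_l(x)=\max_{i}\max_{j\leq l}\ \rho^j|D^j\bv_i/j!|_x
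\]
are continuous. The operator $(d/du)^j/j!$ has norm at most $\rho^{-j}$ on scalars, so the Leibniz rule applied to $\bv=\sum_i\lambda_i(\bv)\bv_i$ gives $|D^l|_x\leq|l!|\rho^{-l}a_l(x)$.

By hypothesis $\limsup_la_l(x_0)^{1/l}\leq1$. Hence for some $l\geq1$, the inequality $|l!|a_l(x)<(\omega/c)^l$ holds at $x_0$, and so on a neighborhood. There we have $|D^l|_x\leq(\omega/c\rho)^l$, and $|D|_x$ is bounded. Thus $|D^j|_x\leq C'(\omega/c\rho)^j$ for all $j$, with $C'$ independent of $x$. Both claims follow, as $|j!|\geq\omega^j$.
\end{proof}

\subsection{Spreading out covers}\label{S:spread}

\begin{hypothesis}
Throughout \S\ref{S:spread}, let $X$ be affinoid and let $x_0\in X$ have height $1$. Put $H=\calH(x_0)$, $k=\kappa_H$, and $\frako=\calO^+_{X,x_0}$. To \emph{shrink} is to replace $X$ with a rational neighborhood of $x_0$ and to move the inner radius of an annulus towards $1$.

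We use the height of $x_0$ as follows. The map $\frako\to k$ is surjective. An element with nonzero image has absolute value $1$ near $x_0$, and an element of the kernel is bounded near $x_0$ by a constant less than $1$.
\end{hypothesis}

\begin{defn}
A function $s$ on $X\times_KA_K(\delta,1)$ has \emph{reduction} $\overline s\in k\llbracket u\rrbracket$ if for each $j$, there is a polynomial $s_j\in\frako[u]$ lifting $\overline s$ modulo $u^j$ such that $|s-s_j|\leq|u|^j$ after shrinking. Reduction is compatible with sums and products.
\end{defn}

\begin{lemma}\label{L:newton}
The following statements hold after shrinking.
\begin{enumerate}
\item[(a)] If $s$ has a reduction divisible by $u^d$, then $|s|\leq|u|^d$, with equality if the reduction has order exactly $d$.
\item[(b)] Let $Q\in\frako[u][T]$, and let $\overline s\in k\llbracket u\rrbracket$ be a simple root of $\overline Q$. Then $Q$ has a root with reduction $\overline s$, which is unique up to further shrinking.
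\end{enumerate}
\end{lemma}
\begin{proof}
For (a), we may replace $s$ with $s_{d+1}$. After shrinking, each of its coefficients has absolute value $1$ or at most $\delta^{d+1}$, according as its image in $k$ is nonzero or zero. The claim follows.

For (b), let $d$ be the order of $\overline Q{}'(\overline s)$. For $j>d$, choose $s_j\in\frako[u]$ lifting $\overline s$ modulo $u^{j+d}$. By (a), we may arrange that $|Q'(s_j)|=|u|^d$ and $|Q(s_j)|\leq|u|^{j+d}$. Since $u$ is topologically nilpotent on each closed subannulus, Newton's method gives a root $s$ with $|s-s_j|\leq|u|^j$, and it is the only root with $|s-s_j|\leq|u|^{d+1}$. By (a) again, $s$ does not depend on $j$ or $s_j$, up to shrinking.
\end{proof}

\begin{defn}
A finite \'etale cover of $X\times_KA_K(\epsilon,1)$ is \emph{eligible} if its fiber at every point of $X$ is eligible.
\end{defn}

\begin{prop}\label{P:cover}
Let $L_0$ be a finite separable extension of $\overline k((t))$. After shrinking, there exist a finite \'etale Galois cover $X'\to X$ with a single point $x_0'$ above $x_0$, and a polynomial $\Phi\in\calO^+(X')[u]$, such that $t=\Phi(u)$ defines a finite \'etale Galois cover
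\[
f\colon Y=X'\times_KA_K(\delta,1)\to X\times_KA_K(\delta^e,1).
\]
Its group $G$ is an extension of $\Gal(X'/X)$ by a group $I$, and the following conditions hold.
\begin{enumerate}
\item[(a)] For each $x'\in X'$, the polynomial $\Phi$ defines a Galois standard cover over $\calH(x')$ with group $I$. At $x_0'$, the associated extension of $\overline k((t))$ contains $L_0$.
\item[(b)] For $\sigma$ in the Sylow $p$-subgroup $P$ of $I$, we have $|\sigma(u)-u|\leq|u|^2$ on $Y$.
\item[(c)] There is an eligible cover $Z$ of $X\times_KA_K(\delta^e,1)$ such that $Z\times_XX'$ maps to $Y$ over $X'\times_KA_K(\delta^e,1)$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma~\ref{L:standard}(a), $L_0$ is given by a polynomial, so it has finitely many conjugates under the action of $\Gal(\overline H/H)$ on coefficients. Let $L$ be the Galois closure of their compositum. Put $I=\Gal(L/\overline k((t)))$, and write $L=\overline k((u))$ with $t=\overline\Phi(u)$ as in Definition~\ref{D:standard}. Each $\gamma\in\Gal(\overline H/H)$ extends to $L$ in $e=\#I$ ways. Each extension sends $u$ to a simple root of $(\gamma\overline\Phi)(T)-\overline\Phi(u)$. Only finitely many series occur as such roots, and by Hensel's lemma their coefficients lie in a finite extension of $k$.

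Choose a finite Galois extension $H'/H$ whose residue field $k'$ contains these coefficients and those of $\overline\Phi$. Let $G$ be the group of pairs $g=(\gamma,\overline g)$, where $\gamma\in\Gal(H'/H)$ and $\overline g$ is an automorphism of $k'((u))$ extending the action of $\gamma$ on $k'((t))$. It is an extension of $\Gal(H'/H)$ by $I$. Finite \'etale algebras over $H$ and over $\calO_{X,x_0}$ form equivalent categories \cite[\S\S2.2, 2.4]{kedlaya-liu}, so $H'/H$ spreads out to a Galois cover $X'\to X$. Every neighborhood of $x_0'$ contains the preimage of a neighborhood of $x_0$, so we may apply Lemma~\ref{L:newton} on $X'$ by shrinking $X$.

Lift $\overline\Phi$ to $\Phi\in u^e(1+u\calO^+(X')[u])$. By Lemma~\ref{L:newton}(a), $\Phi'$ is a unit on $Y$ after shrinking. As in Definition~\ref{D:standard}, $f$ is then finite \'etale of degree $e[H':H]=\#G$, and its fibers over $X'$ are standard. For $g=(\gamma,\overline g)\in G$, let $g(u)$ be the root of $(\gamma\Phi)(T)-\Phi(u)$ with reduction $\overline g(u)$. Then $|g(u)|=|u|$, so $\gamma$ and $g(u)$ define an endomorphism of the cover $f$, which acts on reductions through $\overline g$. By the uniqueness in Lemma~\ref{L:newton}(b), we obtain an action of $G$. By Lemma~\ref{L:newton}(a), $\sigma(u)-u$ is a unit for each $\sigma\neq1$ in $I$, and it satisfies (b) if $\sigma\in P$. Thus $G$ acts freely and $f$ is Galois. This proves (a) and (b).

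For (c), note that $u\in L$ is integral over $k[t]$. Choose a power $q$ of $p$ such that $u^q$ is separable over $k(t)$, and lift its minimal polynomial to a monic $N\in\frako[t][T]$. The discriminant of $N$ has nonzero reduction. After shrinking, it is therefore a unit on $X\times_KA_K(\delta^e,1)$ and in every $\calR^{\inte}_{\calH(x)}$. Hence the cover $Z$ which parametrizes orderings of the roots of $N$ is eligible. By Lemma~\ref{L:newton}(b), $N$ has a root $s$ on $Y$ with reduction $u^q$. For $\sigma\neq1$ in $I$, the function $\sigma(s)-s$ has nonzero reduction, so we may assume it is a unit. Then $s$ identifies $Y$ with an open and closed part of the cover $N=0$ of $X'\times_KA_K(\delta^e,1)$. That cover splits over $Z\times_XX'$, hence so does $Y$.
\end{proof}

\subsection{Quasiconstant models in families}

We use the definitions of \cite[\S\S2.4--2.5]{ked-families}.

\begin{defn}\label{D:model}
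For an adic space $X$ over $K$, an object of $\calC_X$ is given locally on $X$ by a connection on some $X\times_KA_K(\epsilon,1)$ with solvable fibers, taken up to increasing $\epsilon$. A \emph{quasiconstant model} of $\calE\in\calC_X$ is an object $\calF\in\calC_X$ satisfying two conditions.
\begin{enumerate}
\item[(a)] For every $x\in X$, the fiber $\calF_x$ is a quasiconstant model of $\calE_x$.
\item[(b)] There are $\epsilon\in(0,1)$ and an eligible cover $Z$ of $X\times_KA_K(\epsilon,1)$ such that for every $x\in X$, the pullback of $\calF_x$ to $Z_x$ is trivial after an extension of constants.
\end{enumerate}
\end{defn}

\begin{theorem}\label{T:main}
Let $X$ be an adic space over $K$, let $\calE\in\calC_X$, and let $x_0\in X$. Then $\calE$ has a quasiconstant model over some affinoid subspace $U$ of $X$ containing $x_0$.

If $x_0$ has height $1$, then $U$ can be taken to be open. In general, $U$ can be taken to be the closure, in an affinoid neighborhood of $x_0$, of a rational neighborhood of the height-$1$ generization of $x_0$.
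\end{theorem}
\begin{proof}
We may assume that $X=\Spa(A,A^+)$ and that $\calE$ has constant rank $n>0$. Suppose first that $x_0$ has height $1$. Apply Theorem~\ref{T:lmt} to $\calE_{x_0}$ over a completed algebraic closure of $H=\calH(x_0)$, then apply Proposition~\ref{P:cover} to the resulting extension. The fibers of $\calM=f^*\calE$ over $X'$ are solvable by Lemma~\ref{L:standard}(b), and the fiber at $x_0'$ is regular.

We first construct $\calF$. By Lemma~\ref{L:extend}, $W(\calE_{x_0})$ extends to a $G$-space $V$ over $\calH(x_0')$. Let $\Lambda$ be the twisted group ring $\calO(X')\rtimes G$, which is a finite projective $A$-algebra. As $\Lambda\otimes_AH$ is semisimple, $V$ is the image of an idempotent matrix over it. After shrinking, we can approximate this by a matrix $E$ over $\Lambda$ with $E^2-E$ small. The iteration $E\mapsto3E^2-2E^3$ converges to an idempotent, whose value at $x_0$ is close to the original one and hence conjugate to it. Its image is a $G$-equivariant vector bundle $\widetilde V$ on $X'$ with fiber $V$ at $x_0'$; we may assume that it has rank $n$. Let $\calF$ be the descent along $f$ of the constant connection $\calO_Y\otimes\widetilde V$. Its fibers are quasiconstant, and are solvable by Lemma~\ref{L:standard}(c). It satisfies Definition~\ref{D:model}(b) by Proposition~\ref{P:cover}(c). Its wild monodromy at $x'\in X'$ is the representation $\widetilde V_{x'}$ of $P$.

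We next compare wild monodromy. Choose $\rho\in(\delta,1)\cap p^{\QQ}$ with $\IR(\calM_{x_0'},\rho)=1$, and choose $c$ with $\rho^{1/n!}<c<1$. Apply Lemma~\ref{L:estimate} to $\calM$, using a dual basis pulled back from $\calE$, and shrink $X$ so that the conclusion holds on all of $X'$. By Corollary~\ref{C:gap}(b), every $\calM_{x'}$ is regular, and Lemma~\ref{L:taylor} applies to it on every closed subinterval of $[\rho,1)$. So for $\sigma\in P$, the series \eqref{eq:trace} on the circle $|u|=\rho$ computes the character of $W(\calE_{x'})$ at $\sigma$. Its $j$-th term has norm at most $C(\rho/c)^j$, uniformly in $x'$. Consequently
\[
x'\mapsto\bigl|\tr(\sigma\mid W(\calE_{x'}))-\tr(\sigma\mid\widetilde V_{x'})\bigr|
\]
is continuous. It vanishes at $x_0'$, and it takes finitely many values because both traces are sums of $n$ roots of unity of order dividing $\#P$. It therefore vanishes identically after shrinking. Since $P$ is finite, this gives Definition~\ref{D:model}(a).

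Now let $x_0$ be arbitrary. We have just found a model over a rational neighborhood $U_1$ of its height-$1$ generization. Put $R=\calO(U_1)$. Let $R^+$ be the integral closure in $R$ of the subring generated by $A^+$ and the topologically nilpotent elements, and put $U=\Spa(R,R^+)$. This is an adic space, since sheafiness depends only on $R$ \cite[\S1.6]{ked-aws}. A localization of $A$ is dense in $R$, so $U\to X$ is a topological embedding which preserves completed residue fields. Its image consists of the points whose height-$1$ generization lies in $U_1$; this is the closure of $U_1$, and it contains $x_0$. Finally, $U$ and $U_1$ have the same ring of functions and the same height-$1$ points. The modules defining $\calF$ and $Z$ over $U_1$ thus define them over $U$, with the same fibers, and Definition~\ref{D:model} still holds.
\end{proof}

\section{Points of higher height}

We conclude by showing that the subspace in Theorem~\ref{T:main} cannot always be open. Nothing in this section is needed for the proof of that theorem.

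\subsection{A family of Airy equations}

\begin{hypothesis}
For the rest of the paper, let $p\geq7$ and $K=\CC_p$, and fix $\pi\in K$ with $\pi^{p-1}=-p$. Let $X$ be the closed unit disc with coordinate $a$ and Gauss point $\eta$. Let $x_0$ be the height-$2$ specialization of $\eta$ at which $|a|$ is infinitesimally less than $1$. Fix classical points $x_1,x_2,\dots$ with $|a(x_j)|<1$ and $|a(x_j)|\to1$.

Every rational neighborhood $U$ of $x_0$ contains $\eta$ and almost all of the $x_j$. For a function $s$ on $U\times_KA_K[\rho,\rho]$ we have $|s|_{x_j,\rho}\to|s|_{\eta,\rho}$, as one sees by approximating its coefficients by rational functions of $a$.
\end{hypothesis}

\begin{defn}\label{D:dwork}
For a function $\phi$ on an annulus, let $\calL(\phi)$ be the connection with one generator $\bv$ and $\nabla\bv=\pi\bv\otimes d\phi$. The series $\exp(\pi z)$ has radius of convergence $1$, so
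\begin{equation}\label{eq:rank one}
\IR(\calL(bt^{-i}),\rho)=\min\{1,\rho^i/|b|\}\qquad(i>0,\ p\nmid i).
\end{equation}
Dwork's series $\exp(\pi(z-z^p))$ has radius of convergence greater than $1$ \cite[Chapter~17]{ked-book}. Hence $\calL(\phi)$ is trivial on the cover $z^p-z=\phi$ wherever $|\phi|$ is at most a certain constant greater than $1$. Recall also that the intrinsic radius of a tensor product of two connections of rank $1$ is at least the smaller of their radii, with equality if these differ.
\end{defn}

\begin{lemma}\label{L:airy}
Let $\calE$ be the pullback of the rank-$2$ connection defined by the Airy equation $d^2y/dw^2=\pi^2wy$ along
\[
w=a^2t^{-2}+t^{-1}.
\]
Then $\calE\in\calC_X$, and $\calE_\eta$ has the same wild monodromy as $\calL(\phi)\oplus\calL(-\phi)$, where
\[
\phi=\phi_0+\phi_1,\qquad\phi_0=\tfrac23a^3t^{-3}+at^{-2},\qquad\phi_1=\tfrac14a^{-1}t^{-1}.
\]
\end{lemma}
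\begin{proof}
Write $(\alpha)_j=\alpha(\alpha+1)\cdots(\alpha+j-1)$. For positive $\alpha\in\ZZ_{(p)}$, counting multiples of powers of $p$ shows that $|(\alpha)_j|^{1/j}\to\omega=|\pi|$. Hence the solutions
\[
\sum_j\frac{(\pi^2w^3/9)^j}{j!\,(2/3)_j},\qquad w\sum_j\frac{(\pi^2w^3/9)^j}{j!\,(4/3)_j}
\]
converge for $|w|<1$. The matrix $N_j$ of $D^j/j!$ in the standard basis thus satisfies $\limsup_j|N_j|_\rho^{1/j}\leq1/\rho$ for all $\rho<1$. Its entries are polynomials in $w$ of degree at most $j$, so $\limsup_j|N_j|_R^{1/j}\leq R$ for $R\geq1$. The Airy connection is therefore trivial on every open disc of radius $1/R$ within $|w|\leq R$. Taking $R=\rho^{-2}$ gives $\IR(\calE_x,\rho)\geq\rho^4$ for all $x\in X$.

At infinity, with $\zeta=\frac23\pi w^{3/2}$, the classical formal solutions are
\[
\exp(\pm\zeta)\,w^{-1/4}\sum_j\frac{(1/6)_j(5/6)_j}{j!\,(\pm2\zeta)^j},
\]
and the sums converge for $|w|>1$. Over $\eta$ we have $w=a^2t^{-2}(1+t/a^2)$, so $|w|>1$, and $w^{1/4}$ is analytic once we adjoin $a^{1/2}$ and $t^{1/2}$. By the binomial theorem, $\zeta/\pi-\phi$ is a power series in $t$ with integral coefficients, so $\calL(\zeta/\pi-\phi)$ is trivial. Thus $\calE_\eta$ becomes $\calL(\phi)\oplus\calL(-\phi)$ on a tame cover.
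\end{proof}

\subsection{Failure of openness}

The summand $\calL(\phi)$ ceases to be solvable when $|a|<1$, because of the term $\phi_1$. We show that a model over an open neighborhood of $x_0$ would nonetheless have to contain a solvable approximation to it or to its dual.

\begin{theorem}\label{T:counterexample}
The object $\calE$ of Lemma~\ref{L:airy} has no quasiconstant model over any open neighborhood of $x_0$.
\end{theorem}
\begin{proof}
Suppose that $\calF$ is a model over a rational neighborhood $U$, and take $\epsilon$ as in Definition~\ref{D:model}(b). Pull everything back along $t=u^m$, where $m$ is a sufficiently divisible integer prime to $p$. From now on, radii refer to $u$. We make two observations.

First, $\calF_\eta\cong\calL(\phi)\oplus\calL(-\phi)$ near the boundary. Indeed, both sides are quasiconstant with the same wild monodromy. After extending constants, they are therefore isomorphic on the quotient of a common trivializing Galois cover by wild inertia, which is a Kummer cover. Horizontal maps commute with extension of constants and $\calH(\eta)$ is infinite, so there is already an isomorphism over $\calH(\eta)$.

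Second, for $x_j\in U$, the fiber $\calF_{x_j}$ has a subconnection $\calN_j$ of rank $1$ on the whole annulus, after extending constants. Indeed, before the pullback, Definition~\ref{D:model}(b) says that $\calF_{x_j}$ comes from a $2$-dimensional representation of the group of a finite Galois cover of the annulus $\epsilon<|t|<1$. A finite subgroup of $\PGL_2$ in characteristic $0$ is cyclic, dihedral, $A_4$, $S_4$, or $A_5$. So some normal subgroup of index dividing $120$ acts through an abelian group. Over an algebraically closed field, connected finite \'etale Galois covers of an annulus of degree prime to $p$ are Kummer covers \cite[\S6.3]{berkovich}. As $p\geq7$, it suffices to take $m$ divisible by $120$. Note that $\calN_j$ is solvable, since $\calF_{x_j}$ is.

Fix radii $\rho_1<\rho_2<\rho_3$ close to $1$. Choose $\nu>0$ so small that any differential module of rank $1$ at radius $\rho_i$ on whose generator $D$ acts by a scalar of norm less than $\nu$ has intrinsic radius greater than $\rho_3^m$. (Its local solution is the exponential of a primitive of that scalar, up to sign.) Approximate the basis of $\calF_\eta$ from the first observation by $K(a)$-linear combinations of sections of $\calF$ over $U\times_KA_K[\rho_1,\rho_3]$. We obtain a basis $\be_+,\be_-$ on which $D$ has matrix
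\[
\begin{pmatrix}\pi\phi'&0\\0&-\pi\phi'\end{pmatrix}+\Theta,\qquad|\Theta|_{\eta,\rho_i}<\nu\quad(i=1,2,3).
\]
By Cramer's rule and the convergence of Gauss norms, for $x=x_j$ with $j$ large, these sections still form a basis at the three Gauss points over $x$, and $|\Theta|_{x,\rho_i}<\nu$. Fix such a $j$.

At radius $\rho_i$, the line $\calN_j$ has a generator $\be_\pm+z\be_\mp$ with $|z|\leq1$, for one choice of sign. Reading off the coefficient of $\be_\pm$, we find that $D$ acts on this generator by a scalar within $\nu$ of $\pm\pi\phi'$. Hence $\IR(\calN_j\otimes\calL(\mp\phi),\rho_i)>\rho_3^m$. On the other hand, $\IR(\calL(\pm\phi_1),\rho_i)=|a(x)|\rho_i^m$ by \eqref{eq:rank one}. Taking the tensor product gives
\[
\IR(\calN_j\otimes\calL(\mp\phi_0),\rho_i)=|a(x)|\rho_i^m.
\]
The same sign occurs for two of the three radii. The connection on the left is solvable, by \eqref{eq:rank one}. But $\log(|a(x)|\rho^m)/\log\rho$ is strictly increasing in $\rho$, since $|a(x)|<1$. This contradicts Corollary~\ref{C:gap}(a).
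\end{proof}

The step in \cite{ked-families} which breaks down is Lemma~2.5.2, according to which an eligible cover of any one fiber extends over an open neighborhood.

\begin{prop}\label{P:no spread}
The eligible cover $z^p-z=a^{-1}t^{-1}$ of the fiber at $x_0$ does not extend to an eligible cover of $U\times_KA_K(\epsilon,1)$ for any open neighborhood $U$ of $x_0$ and any $\epsilon$.
\end{prop}
\begin{proof}
Let $g\colon Y\to U\times_KA_K(\epsilon,1)$ be an extension, with $U$ rational, and fix $\rho_1<\rho_2$ close to $1$. Over $[\rho_1,\rho_2]$, approximate $z$ by a $K(a)$-linear combination of functions on $Y$. For $x=x_j$ with $j$ large, this is an approximate root of the same equation on $Y_x$, and Newton's method turns it into a root. Over $[\rho_1,\rho_2]$, the cover $Y_x$ thus maps to the connected cover $z^p-z=a(x)^{-1}t^{-1}$, and the map is an isomorphism by degrees. By Definition~\ref{D:dwork}, $g_*\calO_{Y_x}$ restricts there to $\bigoplus_{i=0}^{p-1}\calL(ia(x)^{-1}t^{-1})$, whose intrinsic radius is $|a(x)|\rho$. But $g_*\calO_{Y_x}$ is quasiconstant because $Y_x$ is eligible, so it is solvable by Lemma~\ref{L:standard}. This again contradicts Corollary~\ref{C:gap}(a).
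\end{proof}

\begin{remark}\label{R:weak}
Definition~\ref{D:model}(b) has one $\epsilon$ for all $x$, as in \cite[Definition~2.5.3, Remark~2.5.4]{ked-families}. One could weaken it by asking that the pullback of $\calF_x$ to $Z_x$ be trivial only over an annulus depending on $x$. Theorem~\ref{T:main} then holds a fortiori, but the proof of Theorem~\ref{T:counterexample} no longer applies. We do not know whether, with this weaker condition, $U$ can be chosen open at every point. By Proposition~\ref{P:no spread}, the argument of \cite{ked-families} does not decide this either.
\end{remark}

\end{document}
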